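# Turán densities of $r$-graphs on $r+1$ vertices via random linear dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(s,r)=1-\pi(K_s^r)$. We prove that $r\,t(r+1,r)$ converges as $r\to\infty$, and that its limit is less than $2.1$. The best previous upper constant was $4$, and the known lower constant is $1$. More generally, $\binom{r+R}{R}t(r+R,r)$ converges for every fixed $R$. We also prove that the $r$-graph with $r+1$ vertices and $k$ edges has Turán density $(1+o(1))k/r$ whenever $k\to\infty$, uniformly in $r$. This closes a factor-two gap left by Pikhurko, Yang and Zhu.

## 1. Introduction

The Turán density $\pi(H)$ of an $r$-graph $H$ is the limit, as $n\to\infty$, of the largest edge density of an $H$-free $r$-graph on $n$ vertices.

### Complete hypergraphs

A *Turán $(n,s,r)$-system* is an $r$-graph on $n$ vertices in which every $s$-set contains an edge. Let $T(n,s,r)$ be its minimum size. By averaging, $T(n,s,r)/\binom nr$ is non-decreasing in $n$. Its limit is $t(s,r)=1-\pi(K_s^r)$. Determining this limit is Turán's problem from 1941, and no value with $s>r\ge3$ is known.

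For $s=r+1$, the bound $t(r+1,r)\ge1/r$ is due independently to de Caen [1], Sidorenko, and Tazawa and Shirakura. It has been improved only in lower-order terms (see [5] for the history). After work of Kim and Roush and of Frankl and Rödl, the successive upper bounds for large $r$ were as follows.

| Source | Upper bound on $t(r+1,r)$ |
|---|---|
| Sidorenko [10] | $(1+o(1))\ln r/(2r)$ |
| Pikhurko [8] | $4.911/(r+1)$ |
| Gao, Kuang, Pikhurko and Wang [5] | $4/(r+2)$ |

Pikhurko's result disproved de Caen's conjecture that $r\,t(r+1,r)\to\infty$. He also showed that $\binom{r+R}{R}t(r+R,r)$ is bounded for every fixed $R$. For $R=2$, the best previous upper bound on this quantity was $8+o(1)$ [5]. To my knowledge, the sequence was not known to converge for any $R$.

**Theorem 1.** *For every integer $R\ge1$, the limit*
$$\kappa_R=\lim_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)$$
*exists and is finite. Moreover, $\kappa_1<2.1$ and $\kappa_2<6.7$. In particular,*
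$$\pi(K_{r+1}^r)=1-\frac{\kappa_1+o(1)}{r},\qquad 1\le\kappa_1<2.1 .$$

Pikhurko [8] asked whether $t(r+1,r)=(1+o(1))/r$, that is, whether $\kappa_1=1$. We do not decide that question.

### Other hypergraphs on $r+1$ vertices

For $3\le k\le r+1$, let $H_k^r$ be the $r$-graph with $r+1$ vertices and $k$ edges. An $r$-graph is $H_k^r$-free exactly when every $(r+1)$-set spans at most $k-1$ edges. It is known that $\pi(H_k^r)\le(k-2)/r$ (see [9, 11]).

Building on Sidorenko [11], Pikhurko, Yang and Zhu [9] proved that $\pi(H_k^r)=(1+o(1))k/r$ if $k/\log r\to\infty$. When $k\to\infty$ more slowly, their lower bound is $(1/2-o(1))k/r$. We settle the asymptotics in this remaining range.

**Theorem 2.** *For every $\varepsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $r\ge k-1$,*
$$(1-\varepsilon)\frac kr\le\pi(H_k^r)\le\frac{k-2}{r}.$$

### The method and its sources

Our method resembles an idea of Leader and Tan [7]. They induce a higher-order tournament from a random object of lower order, instead of orienting its sets independently. This correlates the facets of each simplex. Their motivating example orients sets of real vectors by the signs of determinants. By Cramer's rule, the orientations of the facets of a simplex are then governed by the sign pattern of one linear dependency.

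We induce hypergraphs from random vectors over a finite field, and use the *zero* pattern of the dependency. Among $\ell$ random vectors in $\mathbb F_q^{\ell-1}$, with $q\approx\ell/\lambda$, the number of singular $(\ell-1)$-subsets is approximately Poisson with mean $\lambda$. An independent choice of edges gives the same distribution. Here, however, all the singular subsets typically contain the same dependency, so each of them determines who the others are. We can therefore discard many of them in a coordinated way, using a Turán system of small uniformity on the zero set.

Sets left uncovered are passed to a fresh round. This produces a geometric series, as in the "first decisive coordinate" construction of [7]. We implement this step with Pikhurko's prefix recursion [8].

Vectors over finite fields were used for Turán problems by Ellis, Ivan and Leader [4], and dependency vectors were used in [9]. The proof of Theorem 2 builds directly on the construction of [9], with two changes described in Section 5.

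## 2. A recursion for Turán systems

Fix $R\ge1$ and put
$$u_j=t(j+R,j)\quad(j\ge1),\qquad u_0=1,\qquad \mu_j=\binom{j+R}{R}u_j .$$

Let $n\ge j+R$, and apply a uniformly random permutation to a minimum Turán $(n,j+R,j)$-system. This gives a random $j$-graph on $[n]$ with two properties:

- every $(j+R)$-set always contains an edge;
- each fixed $j$-set is an edge with probability at most $u_j$.

We call this a *random $j$-system*. For $j=0$ we use $\{\varnothing\}$.

If $G$ is a random $j$-system, then the $(j+1)$-sets $S$ with $S\setminus\{\max S\}\in G$ form a Turán $(n,j+1+R,j+1)$-system. Its expected density is at most $u_j$. Hence
$$u_0\ge u_1\ge u_2\ge\cdots. \tag{1}$$

**Lemma 3.** *Let $q$ be a prime power and let $R<\ell\le r$. Let $J\sim\operatorname{Bin}(\ell-R,1/q)$ and $J'\sim\operatorname{Bin}(\ell,1/q)$. Then*
$$u_r\le\frac q{q-1}\Big(q^{-R}\,\mathbb E[u_J]+\mathbb P(J'<R)\,u_{r-\ell}\Big).$$

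*Proof.* Let $n\ge r+R$. Choose the following objects independently:

- a uniform vector $x_v\in\mathbb F_q^{\ell-1}$ for each $v\in[n]$;
- a random $j$-system $G_j$ for each $0\le j\le\ell-R$;
- a further random $(r-\ell)$-system $G'$.

A *relation on* a set $A\subseteq[n]$ is a nonzero vector $c\in\mathbb F_q^A$ with $\sum_{v\in A}c_vx_v=0$. Write $Z(c)=\{v\in A:c_v=0\}$. Each fixed nonzero $c$ is a relation with probability $q^{1-\ell}$.

Let $F$ be the family of $(\ell-R)$-sets $A$ that have a relation $c$ with $Z(c)\in G_{|Z(c)|}$. A union bound over nonzero $c$, taken up to scalar multiples, gives
$$\mathbb P(A\in F)\le\frac{q^{1-\ell}}{q-1}\sum_{c\in\mathbb F_q^A}u_{|Z(c)|}
=\frac q{q-1}\,q^{-R}\,\mathbb E[u_J]. \tag{2}$$

Call an $\ell$-set $B$ *bad* if it contains no member of $F$. Every $\ell$-set $B$ has a relation $c$, since its $\ell$ vectors lie in a space of dimension $\ell-1$.

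Suppose that $|Z(c)|=j+R$ for some $j\ge0$. Then $Z(c)$ contains some $E\in G_j$. The set $A=(B\setminus Z(c))\cup E$ has size $\ell-R$, and the restriction of $c$ to $A$ is a relation with zero set $E$. Hence $A\in F$, and $B$ is not bad.

A bad set therefore has a relation with fewer than $R$ zeros. The same union bound gives
$$\mathbb P(B\text{ is bad})\le\frac{q^{1-\ell}}{q-1}\,q^\ell\,\mathbb P(J'<R)=\frac q{q-1}\,\mathbb P(J'<R). \tag{3}$$

Now declare an $r$-set $S\subseteq[n]$, listed in increasing order, to be an edge if at least one of the following holds:

1. its first $\ell-R$ elements form a member of $F$;
2. its first $\ell$ elements form a bad set, and its other $r-\ell$ elements form a member of $G'$.

To check that this is a Turán system, take an $(r+R)$-set. Write it as $B\cup W$, where $B$ consists of its first $\ell$ elements, so that $|W|=r-\ell+R$. If $B$ contains some $A\in F$, then $A\cup W$ is an edge of the first kind. Otherwise $B$ is bad. The set $W$ contains some $E\in G'$, and $B\cup E$ is an edge of the second kind.

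By (2), (3) and the independence of $G'$, the expected density of this system is at most the claimed bound. Let $n\to\infty$. ∎

**Proposition 4.** *Let $\lambda>0$, let $Y$ be Poisson with mean $\lambda$, and put $\gamma=\mathbb P(Y<R)^{1/(R+1)}$. Then*
$$\limsup_{r\to\infty}\mu_r\le\frac{\lambda^R}{R!}\cdot\frac{\mathbb E[u_Y]}{(1-\gamma)^{R+1}}. \tag{4}$$

*Proof.* Note that $0<\gamma<1$. For large $r$, take $\ell=\lfloor(1-\gamma)r\rfloor$ and let $q$ be the least prime with $q\ge\ell/\lambda$. By the prime number theorem, $\ell/q\to\lambda$.

The variables $J$ and $J'$ of Lemma 3 then converge to $Y$ in total variation. Since $0\le u_j\le1$, we have $\mathbb E[u_J]\to\mathbb E[u_Y]$. We also have $\mathbb P(J'<R)\to\gamma^{R+1}$, and
$$\binom{r+R}{R}q^{-R}\to\frac{\lambda^R}{R!\,(1-\gamma)^R},\qquad
\binom{r+R}{R}\Big/\binom{r-\ell+R}{R}\to\gamma^{-R}.$$

Multiplying the inequality of Lemma 3 by $\binom{r+R}{R}$ gives
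$$\mu_r\le C+o(1)+(\gamma+o(1))\,\mu_{r-\ell},
\qquad\text{where } C=\frac{\lambda^R\,\mathbb E[u_Y]}{R!\,(1-\gamma)^R}.$$

Since $\gamma<1$ and $r-\ell<r$, induction shows that $(\mu_r)$ is bounded. Since $r-\ell\to\infty$, its upper limit $L$ satisfies $L\le C+\gamma L$. This is (4). ∎

## 3. Existence of the limit

For a large integer $j$, apply Proposition 4 with $\lambda=j+j^{2/3}$. The Poisson tail bound $\mathbb P(Y\le\lambda-x)\le e^{-x^2/(2\lambda)}$ gives
$$\mathbb P(Y<j)\le e^{-j^{1/3}/4}.$$
By (1), it follows that $\mathbb E[u_Y]\le u_j+e^{-j^{1/3}/4}$.

As $j\to\infty$, we have $\gamma\to0$ and $\lambda^R/R!=(1+o(1))\binom{j+R}{R}$. Thus (4) gives
$$\limsup_{r\to\infty}\mu_r\le(1+o(1))\,\mu_j+o(1)\qquad(j\to\infty).$$
Taking the lower limit in $j$ shows that $\limsup\mu_r\le\liminf\mu_j$. Hence $\kappa_R$ exists, and it is finite by (4).

## 4. The numerical bounds

### The case $R=1$

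We need two classical constructions.

The first is Turán's bound $t(4,3)\le4/9$. Take three equal parts $V_0,V_1,V_2$. Use all triples inside a part, and all triples with two vertices in $V_i$ and one in $V_{i+1}$, with indices modulo $3$.

The second is
$$t(j+1,j)\le\tfrac14+2^{-j}\qquad\text{for even }j\ge2. \tag{5}$$
It is due to Giraud [6] for $j=4$ and to de Caen, Kreher and Wiseman [2] in general. We recall the proof.

Label each vertex independently and uniformly as a row or a column. Assign an independent uniform bit to each row–column pair. A $j$-set is an edge if it has an even number of rows, an even number of columns, and an even sum of bits in its submatrix. This has probability
$$2^{1-j}+\tfrac12\left(\tfrac12-2^{1-j}\right)=\tfrac14+2^{-j}.$$
By symmetry, a given $(j+1)$-set has an odd number $a$ of rows and an even number of columns. Consider the $a$ submatrix sums obtained by deleting one row. Together they count each entry $a-1$ times, so their total is even. Since $a$ is odd, one of these sums is even. This proves (5).

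Together with (1), these constructions give the following bounds.

| $j$ | $0,1$ | $2$ | $3$ | $4,5$ | $6,7$ | $\ge8$ |
|---|---|---|---|---|---|---|
| bound on $t(j+1,j)$ | $1$ | $1/2$ | $4/9$ | $5/16$ | $17/64$ | $65/256$ |

Take $\lambda=6$, so that $\gamma=e^{-3}$. The values of $6^j/j!$ for $0\le j\le7$ are
$$1,\quad6,\quad18,\quad36,\quad54,\quad64.8,\quad64.8,\quad388.8/7.$$
The remaining terms sum to $e^6-2101/7<103.29$. Hence
$$\sum_{j\ge0}\frac{6^j}{j!}u_j
\le 1+6+9+16+\frac5{16}(118.8)+\frac{17}{64}(120.35)+\frac{65}{256}(103.29)<127.32.$$
Since $(e^3-1)^2>364.25$, inequality (4) gives
$$\kappa_1\le\frac{6}{(e^3-1)^2}\sum_{j\ge0}\frac{6^j}{j!}u_j<\frac{6\cdot127.32}{364.25}<2.098.$$

### The case $R=2$

Three disjoint equal cliques give $t(4,2)\le1/3$, and two give $t(5,3)\le1/4$. We also have
$$t(a+b+2,a+b)\le t(a+1,a)\,t(b+1,b).$$
To see this, take independent random $a$- and $b$-systems for $R=1$. Accept an $(a+b)$-set if its first $a$ elements and its last $b$ elements are edges of the respective systems. Any $(a+b+2)$-set is covered, by splitting it into its first $a+1$ and last $b+1$ elements.

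Using $(a,b)=(2,3),(2,4),(3,4),(4,4),(4,6),(6,6)$ and (1), we obtain the following bounds.

| $j$ | $0,1$ | $2$ | $3,4$ | $5$ | $6$ | $7$ | $8,9$ | $10,11$ | $\ge12$ |
|---|---|---|---|---|---|---|---|---|---|
| bound on $t(j+2,j)$ | $1$ | $\frac13$ | $\frac14$ | $\frac29$ | $\frac5{32}$ | $\frac5{36}$ | $\frac{25}{256}$ | $\frac{85}{1024}$ | $\frac{289}{4096}$ |

Take $\lambda=10$. Summing column by column and rounding up,
$$\sum_{j\ge0}\frac{10^j}{j!}u_j\le11+17+146+186+218+276+512+437+472=2275.$$
Here $\gamma=(11e^{-10})^{1/3}<0.08$, so (4) gives
$$\kappa_2\le\frac{50\cdot2275\,e^{-10}}{0.92^3}<6.7.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

In [9], an $r$-set of vectors in $\mathbb F_q^{r-1}$ is labelled by a random linear image of its dependency. The labels inside an $(r+1)$-set lie on a projective line, and an $r$-set is accepted if its label lies in a cap in $\mathrm{PG}(3,q)$. A line can meet the cap twice but meets it about once on average. This is the source of the factor two.

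We make two changes. First, we replace the cap by maximal arcs in the plane, whose largest and average intersections with a line are almost equal. Second, we work with multisets of vertex classes. This lets us use far fewer than $r^2$ classes, which is what makes projection to a plane possible.

We use two known results.

- **Denniston [3].** If $d$ and $q$ are powers of two with $2\le d<q$, then $\mathrm{PG}(2,q)$ contains a set of $(d-1)(q+1)+1$ points that meets every line in $0$ or $d$ points.
- **Pikhurko, Yang and Zhu [9, Theorem 1.2].** For $3\le k\le r+1$ and $s=\min\{k-2,r-k+2\}$,
$$\pi(H_k^r)\ge\frac{k-2}r-\frac4r\left(\sqrt{s\ln(er/s)}+\ln(er/s)\right).$$

Only the lower bound in Theorem 2 needs proof. If $r<k^{10}$, the second result gives $\pi(H_k^r)\ge(k-O(\sqrt{k\ln k}))/r$, which suffices. So assume that $r\ge k^{10}$.

Fix $\delta\in(0,1/4)$ and a power of two $d\ge1/\delta$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $r\ge k^{10}$.

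### Parameters

Let $q$ be the power of two with $dr/(\delta k)\le q<2dr/(\delta k)$. Put
$$\lambda=\frac rq,\qquad h=(1+\delta)\lambda+3,\qquad m=\left\lfloor\frac{k-1}{dh}\right\rfloor,\qquad N=\lceil r^{8/5}\rceil.$$
Then $\delta k/(2d)<\lambda\le\delta k/d$. Hence $\lambda\to\infty$ and $m\le2/\delta$. Also $q\ge r^{9/10}$, so
$$N/q^2=o(1),\qquad r^3/N^2=o(1). \tag{6}$$

Take the union of $m$ independent, uniformly random projective images of a Denniston set with parameter $d$. A given point lies in each image with probability $(1+o(1))(d-1)/q$, and $m$ is bounded. Therefore some outcome $\mathcal K\subseteq\mathrm{PG}(2,q)$ satisfies
$$\frac{|\mathcal K|}{q^2+q+1}\ge(1-o(1))\frac{m(d-1)}q. \tag{7}$$
Every line contains at most $md$ points of $\mathcal K$.

### The construction

Partition the vertices into $N$ equal classes. The *type* of a vertex set is the vector $a\in\mathbb Z_{\ge0}^N$ of its intersection sizes with the classes. Write $e_i$ for the unit vectors.

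Let $\Omega=[N]\times[r+1]$. For a type $a$ with sum at most $r+1$, put
$$D(a)=\{(i,j)\in\Omega:j\le a_i\}.$$
Choose independent uniform linear maps
$$M:\mathbb F_q^\Omega\to\mathbb F_q^{r-1},\qquad L:\mathbb F_q^\Omega\to\mathbb F_q^3.$$
Let $P_a$ be the space of vectors in $\ker M$ supported on $D(a)$.

A type $a$ with sum $r$ is *accepted* if all of the following hold:

- **(A)** $a_i\le2$ for every $i$.
- **(B)** $P_a$ is one-dimensional. Let $c_a$ be a generator, chosen as a function of $M$ alone.
- **(C)** The weight $\displaystyle w(a)=\sum_{i:\ a_i\ge1,\ c_a(i,a_i)=0}a_i$ is at most $(1+\delta)\lambda$.
- **(D)** $Lc_a$ is nonzero and represents a point of $\mathcal K$.
- **(E)** $L$ is injective on $P_{a+e_i}$ for every $i\in[N]$.

Let $G$ consist of all $r$-sets of accepted type. Condition (B) says that $M$ has rank $r-1$ on the vectors supported on $D(a)$. It therefore implies that $\dim P_{a+e_i}=2$ for every $i$.

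### The hypergraph $G$ is $H_k^r$-free

Take an $(r+1)$-set of type $b$. Let $I$ be the set of indices $i$ such that $b_i\ge1$ and $b-e_i$ is accepted. The set spans exactly $\sum_{i\in I}b_i$ edges, and we may assume that $I\neq\varnothing$.

By (B) and (E), the space $P_b$ is two-dimensional and $L$ is injective on it. So $L(P_b)$ is a projective line. For $i\in I$, the one-dimensional space $P_{b-e_i}\subseteq P_b$ is mapped to a point of $\mathcal K$ on this line. By injectivity, at most $md$ distinct spaces occur among the $P_{b-e_i}$ with $i\in I$.

Fix one such space $\langle c\rangle$, and let $I'=\{i\in I:P_{b-e_i}=\langle c\rangle\}$. Since $D(b-e_i)=D(b)\setminus\{(i,b_i)\}$, we have $c(i,b_i)=0$ for all $i\in I'$.

Choose $i_0\in I'$ and put $a=b-e_{i_0}$. Every other $i\in I'$ satisfies $a_i=b_i\ge1$ and $c(i,a_i)=0$, so it contributes $b_i$ to $w(a)$. Also $b_{i_0}\le3$ by (A). Hence, by (C),
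$$\sum_{i\in I'}b_i\le w(a)+3\le h.$$
The $(r+1)$-set therefore spans at most $mdh\le k-1$ edges.

### The density of $G$

Fix a type $a$ with sum $r$ that satisfies (A). A uniform $(r-1)\times r$ matrix over $\mathbb F_q$ has dependent rows with probability at most $\sum_{i=0}^{r-2}q^{i-r}\le2q^{-2}$. So (B) holds with probability $1-o(1)$. Given (B), the space $P_a$ is a uniformly random one-dimensional subspace of $\mathbb F_q^{D(a)}$, by symmetry.

For a uniform vector in $\mathbb F_q^{D(a)}$, the sum defining $w(a)$ has mean $r/q=\lambda$ and variance at most $\sum_i a_i^2/q\le2\lambda$. Conditioning on the vector being nonzero increases probabilities by a factor of at most $2$. By Chebyshev's inequality, (C) fails with conditional probability at most $4/(\delta^2\lambda)=o(1)$.

Now fix $M$ such that (B) and (C) hold. The vector $Lc_a$ is uniform in $\mathbb F_q^3$, so (D) has probability
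$$(1-q^{-3})\,\frac{|\mathcal K|}{q^2+q+1}.$$

For each $i$, extend $c_a$ to a basis $c_a,z_i$ of $P_{a+e_i}$. Given any nonzero value of $Lc_a$, the vector $Lz_i$ is still uniform. It lies in $\langle Lc_a\rangle$ with probability $q^{-2}$. So, given (D), condition (E) fails with probability at most $N/q^2=o(1)$.

By (7), each type satisfying (A) is thus accepted with probability at least $(1-o(1))\,m(d-1)/q$.

A uniformly random $r$-set violates (A) with probability at most $\binom r3/N^2$, which is $o(1)$ by (6). None of these estimates depends on the size of the classes. Choose $M$ and $L$ attaining at least the expected density, and let the class size tend to infinity. This gives
$$\pi(H_k^r)\ge(1-o(1))\frac{m(d-1)}q=(1-o(1))\left(1-\frac1d\right)\frac{md\lambda}{r}.$$
Finally,
$$md\lambda\ge\frac{(k-1)\lambda}{h}-d\lambda\ge\left(\frac1{1+\delta}-\delta-o(1)\right)k.$$
Hence $\pi(H_k^r)\ge(1-3\delta-o(1))\,k/r$. Since $\delta$ can be arbitrarily small, Theorem 2 follows. ∎
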